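# Optimal Floquet Bose-Hubbard Simulators at Any Occupancy and Their Quantum Correlation Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency modulation turns a transmon array into a Bose-Hubbard simulator with tunable interaction $U$. This has been demonstrated for two particles and proposed for up to three particles per site. Here we give drives for any maximal occupancy $D$ and prove that, at weak coupling $g$, no modulation of frequencies or couplers yields a larger tunneling rate $J$. For identical qutrits the optimum is $J=0.4705\,g$ at any filling, reached with two phase flips per period. For Kerr oscillators it approaches $0.9243\,g/D$. We also find the exact optimum for generic non-Kerr and nonuniform devices. We then derive the strong-interaction laws of two-site negativity and quantum discord in mirror-symmetric walks. For two particles the negativity falls as $U^{-2}$ and the discord as $U^{-2}\log U$. With four particles, the leading term of the negativity can vanish while that of the discord survives.

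---

*Introduction.*—Quantum walks of interacting bosons have been studied with light, cold atoms and superconducting circuits [1]. Transmon arrays allow tomography of selected sites, but their anharmonicity fixes the interaction $U$ of the Bose-Hubbard (BH) model. Wang *et al.* [2] made $U$ tunable with a sinusoidal frequency modulation. They observed that the form of entanglement persists along a walk at $U=0$. They also found that interaction can suppress entanglement much more than discord, except for a Bell initial state. Their simulator is valid for two particles in total, and its $U$ inherits the spread of the anharmonicities. Lyngfelt *et al.* [3] traced the two-particle restriction to a relative sign between sidebands. Solving numerically for two drive amplitudes, they reached three particles per site at any total number, assuming equal anharmonicities. Related resonant schemes exist for optical lattices [4].

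Below we remove the restriction on occupancy, treat unequal and non-Kerr sites, and determine the fastest possible simulator. The optimal waveforms are phases of trigonometric sums, an idea borrowed from optimal diffraction gratings [5]. We then derive the three observations of Ref. [2] analytically and identify a many-body effect that is absent for two particles. Earlier theory includes the equilibrium discord of hard-core bosons and numerical entanglement entropies of two-particle walks [6]. All our results are analytical, with proofs in the Supplemental Material.

*Setup and protocol.*—On a finite lattice with at most $d$ neighbors per site, consider

$$
H(t)=\sum_l\big[\omega_l(t)n_l+E_l(n_l)\big]+\sum_{\langle ij\rangle}\big[g_{ij}(t)a_i^\dagger a_j+{\rm h.c.}\big],\tag{1}
$$

with $E_l(0)=E_l(1)=0$. The shifts $\Delta_{l,n}=E_l(n+1)-E_l(n)$ are fixed by the device. References [2,3] use the Kerr form $\Delta_{l,n}=n\alpha_l$. The controls are the couplings, with $|g_{ij}(t)|\le g$, and the phases $\theta_l=\int_0^t\omega_l$, which may jump. The target is

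$$
H_{\rm BH}=JT-UV,\qquad T=\sum_{\langle ij\rangle}(a_i^\dagger a_j+{\rm h.c.}),\qquad V=\tfrac12\sum_l n_l(n_l-1).\tag{2}
$$

Let $\Pi$ project onto states with all $n_l\le D$, and put $H_D=\Pi H_{\rm BH}\Pi$.

Fix $u=U/J$. We call a rate $\gamma=J/g>0$ *attainable* if, for every $N$ and every $\tau>0$, there are controls whose propagator $W$ at time $t=\tau/g$ obeys

$$
\big\|(W-R\,e^{-iH_Dt}R')\Pi\big\|\to0\qquad(g\to0)\tag{3}
$$

on states with at most $N$ particles. Here $R$ and $R'$ are any products of single-site unitaries diagonal in $n_l$. For Fock initial states they affect neither densities, negativity nor discord. The limit $g\to0$ is the rotating-wave regime of Refs. [2,3]. The controls need not be periodic.

Pass to the frame that removes all on-site terms except $-UV$. The hop $|n,m+1\rangle\to|n+1,m\rangle$ on bond $ij$ then has amplitude

$$
g\sqrt{(n+1)(m+1)}\;f_{ij}(t)\,e^{i(\lambda_{i,n}-\lambda_{j,m})t},\tag{4}
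$$

where

$$
f_{ij}=\frac{g_{ij}}{g}e^{i(\theta_i-\theta_j)},\qquad \lambda_{l,n}=\Delta_{l,n}+nU .
$$

A single function with $|f_{ij}|\le1$ must therefore give $D^2$ different hops the same average. We solve this problem for three classes of devices.

- **A. Identical Kerr ladders.** $\Delta_{l,n}=n\alpha$ for $n<D$, with $\alpha\neq0$. Level $D+1$ is either omitted, as in Ref. [3], or off resonance, $\Delta_{l,D}\notin\alpha\mathbb Z$.
- **B. Identical generic sites.** $\Delta_{l,n}=\Delta_n$, with $\Delta_1,\dots,\Delta_D$ rationally independent.
- **C. Nonuniform generic sites.** On each bond the $2D$ numbers $\Delta_{i,n},\Delta_{j,n}$ ($1\le n\le D$) are rationally independent. This holds for almost every choice of spectra.

*Optimal tunneling rate.*—Define

$$
\Gamma_D=\min\Big\{\frac1{2\pi}\int_0^{2\pi}|P(x)|\,dx:\ P(x)=\sum_{|k|<D}P_ke^{ikx},\ P(0)=1\Big\},\tag{5}
$$

and let $P_*$ be a real minimizer. Put $\nu=-(\alpha+U)$ and $Z_l(t)=\sum_{n=0}^{D-1}e^{i\lambda_{l,n}t}$. Let $Z$ be a sum of $D$ independent uniform phase factors, with expectation $\mathbb E$. Define $s_*\in(0,D^2)$ by

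$$
\mathbb E\big[(D^2-|Z|^2)\,{\rm sgn}(|Z|^2-s_*)\big]=0.\tag{6}
$$

**Theorem 1.** *Let $D\ge2$ and let $u$ be any real number. If $\Delta_{l,0},\dots,\Delta_{l,D-1}$ are distinct on each site, every attainable rate satisfies $\gamma\le1/D$. For classes A, B and C, the largest attainable rate and a waveform attaining it for all $N$ are as follows.*

| Class | Waveform | Largest $J/g$ | $D=2$ | $D\to\infty$ |
|---|---|---|---|---|
| A | $f_{ij}={\rm sgn}\,P_*(\nu t)$ | $\Gamma_D$ | $0.4705$ | $0.9243/D$ |
| B | $f_{ij}={\rm sgn}(\lvert Z_i(t)\rvert^2-s_*)$ | $\mathbb E\,{\rm sgn}(\lvert Z\rvert^2-s_*)$ | $0.4705$ | $(\ln2)/D$ |
| C | $e^{-i\theta_l}=Z_l/\lvert Z_l\rvert,\ g_{ij}=g$ | $(\mathbb E\lvert Z\rvert/D)^2$ | $4/\pi^2$ | $\pi/(4D)$ |

In classes A and B the drive only flips the sign of the coupling. On a bipartite lattice this is done by $\pi$ phase kicks on one sublattice, and on other lattices by the couplers. Class A needs at most $2D-2$ flips per period. Class C needs only frequency control on any lattice. It produces a uniform $U$ with no residual three-body term, even though the sites differ.

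For identical qutrits, the prescription is $f=+1$ when $|\nu t|<\pi/2+\xi$ (mod $2\pi$) and $f=-1$ otherwise. It gives

$$
J=\frac{2\xi}{\pi}\,g,\qquad \xi=\cos\xi=0.739085\ldots\tag{7}
$$

For the coupling of 11 MHz in Ref. [2], this is 5.18 MHz at any filling. The value 6.02 MHz in that work exceeds $g/2$, which is possible because two particles never make the hop $|12\rangle\to|21\rangle$. In class A, every continuous waveform whose period is a multiple of $2\pi/|\nu|$ is strictly slower than the optimum. This includes the sinusoidal drives of Ref. [3].

Waveform A also simulates the BH model with no truncation.

**Theorem 2.** *Let $\Delta_{l,n}=n\alpha$ for all $l$ and $n$, and use waveform A with $D=N$. On all states with at most $N$ particles, the rotating-frame propagator obeys*

$$
\|W(t)-e^{-iH_{\rm BH}t}\|\le\frac{2\pi dNg}{|\nu|}\Big[1+(2dNg+N^2|U|)\,t\Big],\qquad J=\Gamma_Ng,\tag{8}
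$$

*for any lattice size. For $N\ge3$, no controls attain a rate above $\Gamma_{N-1}$ on these states. The optimal rate is therefore asymptotic to $0.9243/N$.*

If the flips occupy a fraction $\phi$ of the elapsed time, the bound (8) increases by at most $2dNgt\phi$.

*Quantum walks.*—We now consider evolution under Eq. (2) on an open chain of even length $L$, or on an infinite chain reflected about a bond. Let $\rho$ be the state of a mirror pair $i$ and $\bar\imath=L+1-i$. These are the pairs measured in Ref. [2].

At $U=0$, prepare the two central sites in any state with boundedly many particles and leave the others empty. Then, up to single-site phases,

$$
\rho(t)=(\Lambda_\eta\otimes\Lambda_\eta)\big[\rho_{\rm dimer}(\vartheta/J)\big].\tag{9}
$$

Here $\rho_{\rm dimer}$ is the same initial state evolved on two isolated sites, and $\Lambda_\eta$ is particle loss with transmission $\eta$. The numbers $\eta$ and $\vartheta$ depend only on $i$, $L$ and $Jt$. This elementary consequence of linear optics explains the observed persistence: every mirror pair holds an attenuated dimer state.

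*Entanglement and quantum correlation.*—The negativity $\mathcal N$ is the summed magnitude of the negative eigenvalues of the partial transpose of $\rho$. The discord [7] is $\mathcal D=I-C$, where $I$ is the mutual information and

$$
C=\sup\Big[S(\rho_i)-\sum_kp_kS(\rho_{i|k})\Big].
$$

The supremum runs over all generalized measurements on site $\bar\imath$, and entropies are in bits. Reference [2] optimized numerically over projective measurements. At strong interaction, the full optimization can be solved.

**Theorem 3.** *Start from any mirror-symmetric Fock state of $N$ particles with at most one per site, and fix $Jt$. Let $\bar n$ be the density on site $i$ in the hard-core limit, and assume $0<\bar n<1$. As $|u|\to\infty$, $\rho$ tends to the product state $\sigma\otimes\sigma$, with $\sigma={\rm diag}(1-\bar n,\bar n)$. Moreover, with $\kappa=\langle20|\rho|11\rangle=O(1/|u|)$ and $w=\langle21|\rho|21\rangle=O(u^{-2})$,*

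$$
\mathcal N=2\max\Big\{0,\ \frac{|\kappa|^2}{\bar n(1-\bar n)}-w\Big\}+O(|u|^{-3}),\tag{10}
$$

$$
\mathcal D=\frac{2-\bar n}{\bar n^2}\,|\kappa|^2\log_2u^2+O(u^{-2}).\tag{11}
$$

*The measurement $\{(|0\rangle\pm|1\rangle)/\sqrt2,\ |2\rangle\}$ is optimal to this accuracy. The same statements hold for $H_D$ with any $D\ge2$.*

Both quantities thus vanish in the hard-core limit, and their leading terms come from virtual double occupancy.

For two particles, $w=0$. Start them on sites $0,1$ of an infinite chain and take the pair $(1-r,r)$ with $r\ge2$. In terms of Bessel functions $\mathcal J_r=\mathcal J_r(2Jt)$, we have $\bar n=\mathcal J_{r-1}^2+\mathcal J_r^2$ and

$$
\mathcal N\simeq\frac{4\bar n}{1-\bar n}\Big(\frac{\mathcal J_{r-1}\mathcal J_r}{Ut}\Big)^2,\qquad
\mathcal D\simeq4(2-\bar n)\Big(\frac{\mathcal J_{r-1}\mathcal J_r}{Ut}\Big)^2\log_2|u|,\tag{12}
$$

with the errors of Eqs. (10) and (11). Whenever $\mathcal J_{r-1}\mathcal J_r\ne0$,

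$$
\frac{\mathcal D}{\mathcal N}=\frac{(1-\bar n)(2-\bar n)}{\bar n}\log_2|u|+O(1).\tag{13}
$$

Discord gains on negativity both as the interaction grows and as the walkers spread. For the Bell initial state $(|00\rangle+|11\rangle)/\sqrt2$, we find instead $\mathcal N=\bar n^2/2+O(1/|u|)$, with the same $\bar n$. This entanglement survives at infinite interaction, in line with Ref. [2].

With more particles, $w$ can be positive and Eq. (10) has a threshold. Take the initial state $|110011\rangle$, the pair $(2,5)$, and a sufficiently small fixed $Jt>0$. As $|u|\to\infty$ with $\cos Ut\le0$, the negativity is $O(|u|^{-3})$, while the discord remains of order $u^{-2}\log|u|$. The two then differ by at least a power of $u$.

*Summary.*—We have found the fastest modulation protocols for tunable BH dynamics at any occupancy, for Kerr, generic and nonuniform sites. We have also derived the leading strong-interaction behavior of mirror-pair negativity and discord for any particle number.

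These results concern the closed model (1), and the waveforms have not been tested on hardware. Optimality refers to the weak-coupling limit. In classes B and C, $g$ must be small compared with the detunings between different hops, and we give no convergence rate. Equation (8) is a worst-case bound that is not small at the parameters of Ref. [2].

---

---

# Supplemental Material

## I. CONVERGENCE TO THE BOSE-HUBBARD MODEL

Let $H_I(t)$ be the rotating-frame Hamiltonian, consisting of $-UV$ and the hops (4). Let $W$ be its propagator. The change of frame is a product of diagonal single-site unitaries, so it is absorbed in $R$ and $R'$. With at most $N$ particles, the hopping part has norm at most $dNg$, and $\|V\|\le N^2/2$.

We use the integration by parts of Ref. [8]. Put $K(t)=\int_0^t(H_I-H_D)\Pi\,dt'$. Since $H_D$ commutes with $\Pi$,

$$
\frac{d}{dt}\big(W^\dagger e^{-iH_Dt}\Pi\big)=iW^\dagger\dot K\,e^{-iH_Dt}.
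$$

Integrating by parts gives

$$
\|(W-e^{-iH_Dt})\Pi\|\le\sup_{t'\le t}\|K(t')\|\,\Big[1+t\big(\sup\|H_I\|+\|H_D\|\big)\Big].\tag{S1}
$$

The bracket is bounded at fixed $gt$. It therefore suffices to show that $f_{ij}e^{i(\lambda_{i,n}-\lambda_{j,m})t}$ averages to $\gamma$ for $n,m<D$, and to zero when one index equals $D$ and the other is smaller. The integrated deviation from the average must be $o(1/g)$, uniformly for $t\le\tau/g$.

**Class A.** The minimum in Eq. (5) exists because the space is finite dimensional. Taking real parts shows that a real minimizer exists.

Let $Q$ be a real trigonometric polynomial of degree below $D$ with $Q(0)=0$. Since $P_*$ has finitely many zeros, $\int|P_*+yQ|$ is differentiable at $y=0$. Minimality gives $\int Q\,{\rm sgn}P_*=0$. Applying this to $Q=P-P(0)P_*$ and extending by linearity, we obtain

$$
\frac1{2\pi}\int_0^{2\pi}P\,{\rm sgn}P_*\,dx=\Gamma_D\,P(0)\qquad(\deg P<D).\tag{S2}
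$$

The Fourier coefficients of ${\rm sgn}P_*$ with $|k|<D$ thus all equal $\Gamma_D$. Because $\lambda_{i,n}-\lambda_{j,m}=-(n-m)\nu$, every hop with $n,m<D$ averages to $\Gamma_D$ over each period. There are at most $2D-2$ flips, since that bounds the number of zeros of $P_*$.

For a hop into level $D+1$, the frequency stays away from $\nu\mathbb Z$ as $g\to0$. Its integrals over successive periods form a bounded geometric sum. Hence $K=O(g)$, and $\Gamma_D$ is attainable.

For $N=D$, level $D+1$ is never reached. Then $K$ vanishes at multiples of $2\pi/|\nu|$ and $\|\dot K\|\le2dNg$, so $\|K\|\le2\pi dNg/|\nu|$. Equation (S1) now gives Eq. (8). During a flip of finite length, $H_I$ deviates by at most $2dNg$, which gives the stated correction.

**Equidistribution.** Let $F$ be bounded and almost everywhere continuous on a torus. Let the frequency vector $\boldsymbol\lambda(g)$ tend to a rationally independent vector as $g\to0$. Then

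$$
\sup_{t\le\tau/g}\ g\,\Big|\int_0^t\big[F(\boldsymbol\lambda t')-\mathbb EF\big]dt'\Big|\to0.\tag{S3}
$$

This is Weyl's argument. For a trigonometric polynomial the integral stays bounded, since each $\mathbf k\cdot\boldsymbol\lambda$ with $\mathbf k\ne0$ has a nonzero limit. The real and imaginary parts of $F$ lie between trigonometric polynomials with arbitrarily close means, which proves the claim.

In classes B and C we may therefore replace $e^{i\lambda_{l,n}t}$, $1\le n\le D$, by independent uniform phase factors $z_n$. The two sites share one set in class B and have independent sets in class C. Every function we average is invariant under a common rotation of $z_0,\dots,z_D$, so $z_0$ may be treated as uniform too.

**Class B.** The left side of Eq. (6) is continuous in $s_*$ and changes sign on $[0,D^2]$, so $s_*$ exists. Put $f={\rm sgn}(|Z|^2-s_*)$.

For $n,m<D$, the averages $\mathbb E[fz_n\bar z_m]$ equal $\mathbb Ef$ on the diagonal. Off the diagonal they share one value, by permutation symmetry. Their sum is $\mathbb E[f|Z|^2]$, which equals $D^2\,\mathbb Ef$ by Eq. (6). Hence all of them equal $\gamma_B=\mathbb Ef$. Averages containing $z_D$ vanish because $f$ does not depend on it.

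For $0\le s<D^2$ we also have

$$
(D^2-s)\gamma_B=\mathbb E\big[f(|Z|^2-s)\big]\le\mathbb E\big||Z|^2-s\big|,\tag{S4}
$$

with equality at $s=s_*$. In particular $\gamma_B>0$.

**Class C.** The average factorizes over the two sites. By symmetry, $\mathbb E[z_n\bar Z/|Z|]=\mathbb E|Z|/D$ for $n<D$. For $n=D$ it vanishes. Hence $(\mathbb E|Z|/D)^2$ is attainable.

## II. OPTIMALITY AMONG ALL CONTROLS

As in the theory of optimal Hamiltonian simulation [9], we compare generators at short times. Suppose $\gamma$ is attainable, and take $N=2D-1$. Fix a bond, and for $n,m<D$ define

$$
c_{nm}=\frac1t\int_0^tf_{ij}(t')\,e^{i(\lambda_{i,n}-\lambda_{j,m})t'}dt',\qquad t=\tau/g.
$$

Let $x=|n,m+1\rangle$ and $y=|n+1,m\rangle$, with all other sites empty. Expand both propagators in Eq. (3) to first order in $\tau$. The $xx$ element gives $R_xR'_x=1+O(\tau)+o(1)$, where $o(1)$ refers to $g\to0$ at fixed $\tau$. The $yx$ element then gives

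$$
c_{nm}=\gamma\,R_y/R_x+O(\tau)+o(1).
$$

Since $R$ is a product over sites, $R_y/R_x=p_n\bar q_m$ with $|p_n|=|q_m|=1$. Taking $g\to0$ and then $\tau\to0$ along subsequences, we obtain

$$
c_{nm}\to\gamma\,p_n\bar q_m.\tag{S5}
$$

On the other hand, $|f_{ij}|\le1$ implies, for any coefficients $b_{nm}$,

$$
\Big|\sum_{n,m}b_{nm}c_{nm}\Big|\le\frac1t\int_0^t\Big|\sum_{n,m}b_{nm}e^{i(\lambda_{i,n}-\lambda_{j,m})t'}\Big|dt'.\tag{S6}
$$

**General bound and class C.** Choose $b_{nm}=\bar p_nq_m$. The left side tends to $\gamma D^2$. The integrand is a product of two sums, each with mean square tending to $D$. The Cauchy-Schwarz inequality gives $\gamma\le1/D$. In class C, Eq. (S3) shows that the right side tends to $(\mathbb E|Z|)^2$, which matches the attained rate.

**Class B.** All $c_{nn}$ coincide, so $q_n/p_n$ is constant. Choose $b_{nm}=\bar p_np_m-(s_*/D)\delta_{nm}$. Equations (S3), (S5) and (S6) give

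$$
\gamma(D^2-s_*)\le\mathbb E\big||Z|^2-s_*\big|.
$$

The equality case of Eq. (S4) yields $\gamma\le\gamma_B$.

**Class A.** Here $c_{nm}=c_{n-m}$. Comparing $(n,0)$ with $(n+1,1)$, and $(0,m)$ with $(1,m+1)$, gives

$$
p_{n+1}/p_n=q_{m+1}/q_m=e^{i\varphi}\qquad(n,m\le D-2)
$$

for a single angle $\varphi$. Thus $c_k\to\gamma e^{i\beta}e^{ik\varphi}$ for $|k|<D$, with some constant $\beta$. Weight $c_k$ by $P_{*,k}e^{-ik\varphi}$ in Eq. (S6). The left side tends to $\gamma P_*(0)=\gamma$ and the right side to $\Gamma_D$. Hence $\gamma\le\Gamma_D$.

For a waveform whose period is a multiple of $2\pi/|\nu|$, equality requires $f=e^{i\beta}{\rm sgn}P_*(-\nu t-\varphi)$ almost everywhere. By Eq. (S2), ${\rm sgn}P_*$ is not constant, so no continuous $f$ achieves equality.

In Theorem 2, only hops with $n+m\le N-1$ are available. The same comparisons apply for $n,m\le N-3$ and determine $c_k$ for $|k|\le N-2$. This gives $\gamma\le\Gamma_{N-1}$.

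## III. VALUES OF THE OPTIMAL RATES

Equation (5) is the classical problem of the sharp $L^1$ Nikolskii constant.

For $D=2$, the function $f={\rm sgn}(\cos x+\sin\xi)$ has Fourier coefficients $2\xi/\pi$ at $k=0$ and $2\cos\xi/\pi$ at $k=\pm1$. They agree when $\xi=\cos\xi$. Every admissible $P$ then has mean modulus at least the mean of $fP$, which is $2\xi/\pi$. Equality holds for $P\propto\cos x+\sin\xi$. This proves Eq. (7).

For general $D$, let $\mathcal C_n=\sup\|P\|_\infty/\int_0^{2\pi}|P|$ over trigonometric polynomials of degree at most $n$. Reference [10] proves

$$
n\mathcal L\le\mathcal C_n\le(n+1)\mathcal L,
$$

where $\mathcal L$ is the corresponding constant on the real line for entire functions of exponential type at most 1. By rescaling, $\pi\mathcal L=\mathscr C=0.5409288\ldots$ is the Hörmander-Bernhardsson constant [11]. Since $\Gamma_D=1/(2\pi\mathcal C_{D-1})$,

$$
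\frac1{2\mathscr CD}\le\Gamma_D\le\frac1{2\mathscr C(D-1)},\qquad\frac1{2\mathscr C}=0.92433\ldots
$$

For classes B and C, put $X_D=|Z|^2/D$. It has mean 1 and, by the central limit theorem, converges in law to an exponential variable $X$ of mean 1. Hence $\mathbb E\sqrt{X_D}\to\sqrt\pi/2$, which gives $\pi/(4D)$ in class C. It also follows that $\mathbb E|X_D-y|\to\mathbb E|X-y|$ uniformly in $y$. Equation (S4) then gives

$$
D\gamma_B=\min_{0\le y<D}\frac{\mathbb E|X_D-y|}{1-y/D}\ \to\ \min_y\mathbb E|X-y|=\ln2.
$$

For $D=2$, class B is contained in class A, and $\mathbb E|Z|=4/\pi$. This completes the proofs of Theorems 1 and 2.

## IV. PAIR STATES AT ZERO AND STRONG INTERACTION

**Zero interaction.** Let $G$ be the single-particle propagator. Each hop contributes a factor $-i$ and moves by one site, so $G_{xy}$ is real for even $x-y$ and imaginary for odd $x-y$. Also $G_{\bar x\bar y}=G_{xy}$. Up to a phase, the block of $G$ from the central sites to $(i,\bar\imath)$ is therefore

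$$
\sqrt\eta\begin{pmatrix}\cos\vartheta&-i\sin\vartheta\\-i\sin\vartheta&\cos\vartheta\end{pmatrix}.
$$

This is $\sqrt\eta$ times the dimer propagator. All other input modes are empty, so the two sides of Eq. (9) have the same normally ordered moments and are equal.

**Strong interaction.** Put $\epsilon=1/u$. Error constants below depend only on $N$, $Jt$ and $\bar n$. Let $Q_k$ project onto $V=k$, and put $T_0=\sum_kQ_kTQ_k$ and $T_+=Q_1TQ_0$.

The operator $V$ has integer spectrum, and $\|T\|\le2N$. Degenerate perturbation theory [12] gives a unitary

$$
Y=1+\epsilon\sum_{k\ne l}\frac{Q_kTQ_l}{k-l}+O(\epsilon^2)
$$

such that $Y^\dagger(V-\epsilon T)Y=V-\epsilon T_0+O(\epsilon^2)$ commutes with $V$. One hop from $V=0$ reaches only $V=0$ or $V=1$. With the hard-core state $\psi_\infty=e^{-iJtT_0}\psi(0)$, we obtain

$$
\begin{aligned}
Q_0\psi&=\psi_\infty+O(\epsilon),\qquad (1-Q_0-Q_1)\psi=O(\epsilon^2),\\
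Q_1\psi&=\epsilon\big[T_+\psi_\infty-e^{iUt}e^{-iJtT_0}T_+\psi(0)\big]+O(\epsilon^2).
\end{aligned}\tag{S7}
$$

The argument is unchanged for $H_D$ with $D\ge2$. For every $u$, the state $\rho$ commutes with $n_i+n_{\bar\imath}$ and is invariant under exchange of the two sites.

**Hard-core limit.** The only possible coherence is $\langle10|\rho|01\rangle$. The amplitudes of $\psi_\infty$ are real or imaginary according to the parity of the sum of particle positions. Since $\bar\imath-i$ is odd, this coherence is imaginary. Exchange symmetry makes it real, so it vanishes.

The densities are those of free fermions. Wick's theorem gives

$$
\langle n_in_{\bar\imath}\rangle=\bar n^2-\Big|\sum_y\overline{G_{iy}}\,G_{\bar\imath y}\Big|^2,
$$

where $y$ runs over the initially occupied sites. Each term is imaginary, and the terms for $y$ and $\bar y$ are complex conjugates. The sum vanishes, so $\rho\to\sigma\otimes\sigma$.

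For the Bell initial state, the limit is

$$
\tfrac12\big[|00\rangle\langle00|+\sigma\otimes\sigma+(A|11\rangle\langle00|+{\rm h.c.})\big],
$$

where $A$ is the two-particle amplitude on the pair, so $|A|=\bar n$. The partial transpose has one negative eigenvalue, $[\bar n(1-\bar n)-\bar n]/2=-\bar n^2/2$.

## V. NEGATIVITY AND QUANTUM DISCORD

**Reduction to eight states.** Keep the *low* states $00,01,10,11$ and the *high* states $20,02,21,12$. By Eq. (S7), any other pair state has amplitude $O(\epsilon^2)$. It has coherences only with pair states holding at least three particles, whose amplitudes are $O(\epsilon)$.

Discarding the other states therefore changes $\rho$ and $\mathcal N$ by $O(|\epsilon|^3)$. By continuity of conditional entropy [13], which is uniform over measurements, it changes $\mathcal D$ by $O(|\epsilon|^3\log|u|)$. Both changes are within the claimed errors. From here on $\epsilon$ stands for $1/|u|$.

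**Negativity.** The partial transpose splits into blocks of fixed $n_i-n_{\bar\imath}$. The blocks $\{20\}$ and $\{02\}$ are nonnegative. In $\{00,11,22\}$, the first two states carry a positive definite matrix coupled to $22$ by entries $O(\epsilon^2)$. Any negative eigenvalue there is $O(\epsilon^4)$.

Up to transposition, the blocks $\{10,21\}$ and $\{01,12\}$ both equal

$$
\begin{pmatrix}\bar n(1-\bar n)+O(\epsilon)&\kappa\\ \bar\kappa&w\end{pmatrix}.
$$

The smaller eigenvalue is $w-|\kappa|^2/[\bar n(1-\bar n)]+O(\epsilon^3)$, which proves Eq. (10).

**An entropy expansion.** Let $\ell=\log_2u^2$, and write $S(X)=-{\rm tr}X\log_2X$ also for unnormalized $X$. Suppose $0\le X\le1$ has a low block $X_L$ bounded below by a positive constant, an off-diagonal block $X_{LH}=O(\epsilon)$, and a high block $X_H=O(\epsilon^2)$. Then

$$
S(X)=S(X_L)+\ell\,{\rm tr}\big(X_H-X_{LH}^\dagger X_L^{-1}X_{LH}\big)+O(\epsilon^2).\tag{S8}
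$$

Indeed, by second-order perturbation theory the large eigenvalues are those of $X_L$ up to $O(\epsilon^2)$. The small ones are those of the Schur complement in parentheses, up to $O(\epsilon^3)$. Finally, $-x\log_2x=\ell x+O(\epsilon^2)$ whenever $0\le x=O(\epsilon^2)$.

**Mutual information.** Put $w_0=\langle20|\rho|20\rangle$. Equation (S8) gives

$$
\begin{aligned}
S(\rho_i)&=S(\rho_{i,L})+\ell(w_0+w)+O(\epsilon^2),\\
S(\rho)&=S(\rho_L)+2\ell\big(w_0+w-|\kappa|^2/\bar n^2\big)+O(\epsilon^2).
\end{aligned}
$$

Up to $O(\epsilon^2)$, the quantity $2S(\rho_{i,L})-S(\rho_L)$ is the mutual information of a two-qubit state within $O(\epsilon)$ of $\sigma\otimes\sigma$. Mutual information is smooth near this full-rank state and attains its minimum, zero, there. The quantity is therefore $O(\epsilon^2)$, and

$$
I=2\ell|\kappa|^2/\bar n^2+O(\epsilon^2).\tag{S9}
$$

**Classical correlation.** Refining a measurement cannot reduce its information. We may thus take rank-one elements $|m\rangle\langle m|$, with $m=(m_0,m_1,m_2)$. Sums below run over outcomes, and $\sum|m_b|^2=1$ for each $b$. For each outcome define

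$$
X=\langle m|\rho|m\rangle,\qquad p={\rm tr}X,\qquad
\mu=(1-\bar n)|m_0|^2+\bar n|m_1|^2,\qquad
\delta=\epsilon|m_2|/\sqrt\mu .
$$

Fix a small constant $\delta_0$. Outcomes with $\delta>\delta_0$ or $\mu=0$ have total $\mu$ at most $\epsilon^2/\delta_0^2$. Since $p=O(\mu+\epsilon^2|m_2|^2)$, their total probability is $O(\epsilon^2)$, and so is their contribution to the conditional entropy.

The remaining outcomes satisfy $\sum\mu\le1$, $\sum\mu\delta^2\le\epsilon^2$, and hence $\sum\mu\delta\le\epsilon$. For each of them, number conservation and Eq. (S7) give

$$
\begin{aligned}
X_L&=\mu\,[\sigma+O(\epsilon+\delta)],& X_{22}&=w_0|m_0|^2+w|m_1|^2,\\
X_{21}&=\kappa\,\bar m_0m_1+O(\epsilon\delta\mu),& X_{20}&=O(\epsilon\delta\mu).
\end{aligned}
$$

For small $\delta_0$, Eq. (S8) applies uniformly to $X/p$:

$$
pS(X/p)=pS(X_L/p)+\ell\Big[X_{22}-\frac{|\kappa m_0m_1|^2}{\bar n\mu}\Big]+O\big(\mu\epsilon^2[1+\ell(\epsilon+\delta)]\big).
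$$

The errors sum to $O(\epsilon^2)$, and $\sum X_{22}=w_0+w+O(\epsilon^4)$.

Now expand $S(X_L/p)$ to first order about $\sigma$. We have $\sum X_L=\rho_{i,L}+O(\epsilon^2)$, and the weighted remainders are bounded by a constant times $\sum\mu(\epsilon+\delta)^2=O(\epsilon^2)$. Hence $\sum pS(X_L/p)=S(\rho_{i,L})+O(\epsilon^2)$. Uniformly over measurements,

$$
S(\rho_i)-\sum pS(X/p)=\frac{\ell|\kappa|^2}{\bar n}\sum\frac{|m_0m_1|^2}{\mu}+O(\epsilon^2).
$$

The inequality between harmonic and arithmetic means gives

$$
|m_0m_1|^2/\mu\le\bar n|m_0|^2+(1-\bar n)|m_1|^2 .
$$

The last sum is therefore at most 1, with equality for the measurement in Theorem 3. Thus $C=\ell|\kappa|^2/\bar n+O(\epsilon^2)$. Subtracting this from Eq. (S9) proves Eq. (11).

## VI. TWO- AND FOUR-PARTICLE WALKS

**Two particles.** Here $|\kappa|^2=\bar n^2|B|^2+O(\epsilon^3)$, where $B$ is the amplitude for both particles to be on site $r$. Since $Q_1TQ_1=0$, the oscillating term in Eq. (S7) stays on sites 0 and 1. For $r\ge2$,

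$$
B=\frac{\sqrt2}{u}\big[\psi_\infty(r-1,r)+\psi_\infty(r,r+1)\big]+O(\epsilon^2).
$$

With $G_{x0}=(-i)^x\mathcal J_x$, the Slater determinant is

$$
\psi_\infty(x,x+1)=(-1)^x(\mathcal J_x^2-\mathcal J_{x-1}\mathcal J_{x+1}).
$$

Up to sign, the bracket in $B$ equals

$$
\mathcal J_{r-1}(\mathcal J_{r-1}+\mathcal J_{r+1})-\mathcal J_r(\mathcal J_{r-2}+\mathcal J_r)=\frac{\mathcal J_{r-1}\mathcal J_r}{Jt},
$$

by the Bessel recurrence. Hence $|B|^2=2(\mathcal J_{r-1}\mathcal J_r/Ut)^2+O(\epsilon^3)$, and Eqs. (12) and (13) follow.

**Four particles.** Take $|110011\rangle$ and the pair $(2,5)$. Expand the leading terms of Eq. (S7) in $y=Jt$, treating $e^{iUt}$ as an independent phase. Then $\bar n=1-y^2+O(y^3)$, and the configuration $|020011\rangle$ gives

$$
u^2w=2|1-e^{iUt}|^2+O(y)+O(\epsilon).
$$

The two configurations in any term of $\kappa$ have position sums differing by 3. Reaching both from the initial state takes at least three hops in total, one of which is $T_+$.

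With exactly three hops, the configuration with $n_2=2$ must be reached by leftward hops only. Its extra particle must then travel $5\to4\to3\to2$, using all three. Thus

$$
u\kappa=-y^2/\sqrt2+O(y^3)+O(\epsilon).
$$

At fixed small $y$ and large $|u|$, we get $u^2|\kappa|^2/[\bar n(1-\bar n)]=y^2/2+O(y^3)$. If $\cos Ut\le0$, then $u^2w\ge4-O(y)$. The maximum in Eq. (10) is therefore zero, while $|u\kappa|$ in Eq. (11) stays bounded away from zero.
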